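\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\JJ}{\mathcal J}
\newcommand{\NN}{\mathcal N}
\newcommand{\YY}{\mathfrak Y}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
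\title[Abundance beyond threefolds]{Abundance beyond threefolds in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Over $\Fbar$ with $p>3$, we prove that an effective nef adjoint divisor of nef
dimension at most three on a non-uniruled variety of any dimension is abundant.
On an lc threefold over the same field, an effective nef divisor $L$ is semiample
whenever $L-(K_X+B)$ is nef. Over any algebraically closed field of positive
characteristic, and in any dimension, an $F$-split Cartier divisor with torsion
normal bundle and virtually nilpotent fundamental group is semiample.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the following problem.

\smallskip
\noindent\textbf{Abundance conjecture.}
\emph{On a projective lc pair $(X,B)$ over a perfect field of characteristic
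$p>0$, the divisor $K_X+B$ is semiample as soon as it is nef.}

\smallskip
Complex threefolds were treated in \cite{Miy88,Kaw92,KMM94}. For higher
dimensions in characteristic zero, see \cite{LX25} and the preprint
\cite{OAI26c}. For threefolds in characteristic $p>3$, the papers
\cite{XZ19,Wit21,Xu24,Xu23} left only the case of numerical dimension one.
Bernasconi, Witaszek and Xu settled it for $p>42$ \cite{BWX26}, and the preprints
\cite{OAI26a,OAI26b} settle it for $p>3$. See also \cite{Du26} for a numerical
criterion valid for every $p$, and \cite{Qin26} for slc threefolds. These
positive characteristic results are all about varieties of dimension three.

Our first theorem bounds the nef dimension $n(L)$ instead of the dimension.
It also allows a nef divisor to be added to $K_X+B$.

\begin{theorem}\label{thm:main}
Let $(X,B)$ be a projective pair over $\Fbar$, where $p>3$. Let $L$ be a nef
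$\Q$-Cartier divisor such that $\kappa(L)\geq0$ and $L-(K_X+B)$ is nef.
Assume one of the following:
\begin{enumerate}
\item $n(L)\leq3$, and $X$ is not covered by $L$-trivial rational curves;
\item $\dim X=3$, and $(X,B)$ is lc.
\end{enumerate}
Then $\kappa(L)=\nu(L)$. Moreover $L$ is semiample in case \textup{(ii)}, and
also in case \textup{(i)} if $\nu(L)\leq2$.
\end{theorem}

In (i) the dimension and the singularities are arbitrary. For example, a
non-uniruled minimal fourfold over $\Fbar$ with $\kappa\geq0$ satisfies
$\kappa=\nu$, unless its nef dimension is four. Part (ii) is a three-dimensional
version, for effective divisors, of a theorem of Martinelli, Nakamura and
Witaszek on surfaces \cite[Theorem 1.4]{MNW15}. It applies to effective nef
anticanonical divisors, and to effective nef divisors on lc Calabi--Yau pairs.
It fails over every larger algebraically closed field: take $B=0$ and $L=-K_X$ on
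$X=\mathbb P_E(\OO\oplus P)\times E$, where $P$ is a non-torsion line bundle of
degree zero on an elliptic curve $E$.

The technical core of \cite{BWX26} shows that certain Calabi--Yau surfaces with
torsion normal bundle move in a threefold. Our second theorem is a criterion of
this kind with no restriction on the dimension, the nef dimension or the
characteristic.

\begin{theorem}\label{thm:moving}
Let $X$ be a normal projective variety over an algebraically closed field of
characteristic $p>0$. Let $S$ be a connected reduced effective Cartier divisor
such that $\OO_S(S)$ is torsion. If $S$ is $F$-split and
$\pi_1^{\mathrm{\acute et}}(S)$ is virtually nilpotent, then $S$ is semiample.
\end{theorem}

\begin{corollary}\label{cor:nu-one}
Let $(X,B)$ be a projective lc pair over an algebraically closed field of
characteristic $p>0$. Assume that $K_X+B\sim_\Q D\geq0$ is nef of numerical
dimension one. Let $S$ be a connected reduced divisor in the smooth locus of $X$
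such that $D=aS$ and $B=bS$ near $S$, with $a>0$. If $S$ is $F$-split with
virtually nilpotent fundamental group, then $K_X+B$ is semiample.
\end{corollary}

For instance, $S$ may be the quotient of an ordinary abelian variety by a free
action of any finite group, even one of order divisible by $p$.
Theorem~\ref{thm:local} gives a more general criterion.

These results fall short of the conjecture, even for $\nu=1$. We do not prove
nonvanishing. Theorem~\ref{thm:main} is limited to $\Fbar$, and its case
$(\nu,n)=(1,3)$ uses a theorem from the preprint \cite{OAI26a}, stated below as
Theorem~\ref{thm:obstruction}. We have not been able to remove the hypotheses on
$S$ from Corollary~\ref{cor:nu-one}.

\subsection*{Outline of the proof}
In Theorem~\ref{thm:main}, the divisor $L$ descends to a divisor $L_Y$ on the base
$Y$ of its nef reduction, and we must show that $L_Y$ is big. Suppose that
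$\nu=\nu(L)<\dim Y$. We do not construct an lc boundary on $Y$. Instead, in case
(i) we apply bend-and-break to the quotient of $X$ by the relative tangent sheaf.
For a suitable model $Y$, this gives
\[
 K_Y+mL_Y\text{ nef},\qquad K_Y\cdot L_Y^{\nu}\cdot H_Y^{\dim Y-\nu-1}=0.
\]
Proposition~\ref{prop:base} shows that these conditions produce $L_Y$-trivial
curves through a very general point of $Y$, which is impossible.

For Theorem~\ref{thm:moving}, we use Totaro's criterion, as \cite{BWX26} does.
The functions on a suitable pro-\'etale cover of the formal neighbourhood of $S$
form a ring $k[[t]]$, on which the Galois group $G$ acts. It is enough to find
\begin{equation}\label{eq:target}
 0\neq f\in tk[[t]]\quad\text{with}\quad g(f)\equiv f\pmod{f^2}
 \quad\text{for all }g\in G.
\end{equation}
We deduce from a theorem of Wintenberger that $G$ fixes either a nonconstant
element of the completed perfection of $k((t))$, or an untilt of this field.
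In the second case, $f$ is obtained by tilting the number $p$.

\subsection*{Organization}
Section~\ref{sec:prelim} collects the results we use.
Sections~\ref{sec:base} and~\ref{sec:descent} study the base of the nef reduction.
Sections~\ref{sec:fields} and~\ref{sec:local} prove the local semiampleness
criterion, and are independent of Sections~\ref{sec:base} and~\ref{sec:descent}.
Section~\ref{sec:abundance} completes the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
The field $k$ is algebraically closed of characteristic $p>0$. We fix an
uncountable algebraically closed extension $k'$ of $k$.

\noindent$\bullet$ A pair $(X,B)$ consists of a normal variety and an effective
$\Q$-divisor such that $K_X+B$ is $\Q$-Cartier. Our terminology for singularities
is that of \cite{KM98}. In dimension at most three we use the resolutions of
\cite{CP09,CJS20}.

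\noindent$\bullet$ The nef reduction of a nef divisor $L$ is an almost holomorphic
map $X\dashrightarrow Y$ with connected fibres. The divisor $L$ is numerically
trivial on its proper fibres, and the map contracts every $L$-trivial curve
through a very general point of $X_{k'}$ \cite[Theorem 2.9]{CTX15}. By uniqueness,
its family of fibres is stable under $\Aut(k'/k)$, so the map is defined over $k$.
We set $n(L)=\dim Y$. Very general points and covering families of curves are
always taken over $k'$.

\noindent$\bullet$ On a projective scheme over $\Fbar$, numerically trivial line
bundles are torsion. On a projective surface over $\Fbar$, nef and big line
bundles are semiample. Semiampleness in characteristic $p$ can be checked on the
reduced scheme. For these three facts, see \cite{Kee99}.

\noindent$\bullet$ A foliation is a saturated subsheaf $\FF\subseteq T_X$ closed
under brackets and $p$-th powers. We put $K_\FF=-c_1(\FF)$. The quotient
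$\pi:X\to X/\FF$ is finite and purely inseparable, and by \cite{Eke87}
\begin{equation}\label{eq:ekedahl}
 \pi^*K_{X/\FF}\sim K_X+(p-1)K_\FF .
\end{equation}

\noindent$\bullet$ A scheme $S$ is $F$-split if $\OO_S\to F_*\OO_S$ splits.
A profinite group is \emph{polycyclic} if it has a finite series of closed
subgroups, each normal in the next, whose quotients are finite or isomorphic to
$\Z_p$. Quotients of polycyclic groups are polycyclic.

\subsection{MMP reduction step}

\begin{lemma}\label{lem:mmp}
Let $Y$ be a projective $\Q$-factorial terminal variety of dimension at most
three, with $p>3$, and let $L$ be a nef $\Q$-divisor. After finitely many
$L$-trivial steps of a $K_Y$-MMP, either $K_Y+mL$ is nef for $m\gg0$, or $L$ is
pulled back from the base of a Mori fibre space.
\end{lemma}

\begin{proof}
We use the cone, contraction and flip theorems of \cite{Bir16,BW17,HW22}.
Let $rL$ be Cartier and $m>6r$. If $K_Y+mL$ is not nef, it is negative on an
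extremal ray spanned by a curve $C$ with $0<-K_Y\cdot C\leq6$. Then
$L\cdot C<1/r$, so $L\cdot C=0$. We contract this ray, flip if necessary, and
repeat. The divisor $L$ descends at each step, and terminal threefold flips
terminate \cite[Theorem 6.17]{KM98}.
\end{proof}

\subsection{Rational curves and foliations}
The following use of bend-and-break is standard; compare \cite{XZ19,Xu23}.

\begin{lemma}\label{lem:bend}
Let $X$ be a normal projective variety of dimension $d$. Let $H$ be ample, and let
$L$ be nef with $\nu=\nu(L)<d$. Put $\alpha=L^\nu\cdot H^{d-\nu-1}$. Suppose that
$X$ is not covered by $L$-trivial rational curves. Then $K_X\cdot\alpha\geq0$.
If equality holds, then $K_\FF\cdot\alpha\geq0$ for every foliation $\FF$.
\end{lemma}

\begin{proof}
We may assume that $L$ is Cartier. Let $C_t$ be a general complete intersection
curve of class proportional to $(H+tL)^\nu H^{d-\nu-1}$. It lies in the smooth
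locus. If $K_X\cdot\alpha<0$, then $K_X\cdot C_t<0$ for $t\gg0$, and
$(L\cdot C_t)/(-K_X\cdot C_t)$ tends to zero. By \cite[Theorem II.5.8]{Kol96},
each point of $C_t$ lies on a rational curve whose $L$-degree is at most $2d$
times this ratio. That degree is zero for $t\gg0$, a contradiction.

The divisors $pL$ and $pH$ descend to $X/\FF$, and rational curves on $X$ and
$X/\FF$ correspond to each other. So the first assertion applies to $X/\FF$.
Together with \eqref{eq:ekedahl}, this gives the second assertion.
\end{proof}

\subsection{Known semiampleness criteria}

\begin{lemma}\label{lem:surface}
Let $T$ be a normal projective surface, with $p>3$. Let $L$ be a nef Cartier
divisor with $L^2=0$ and $K_T\cdot L\leq0$. Then $L$ is semiample in each of the
following cases:
\begin{enumerate}
\item $k=\Fbar$;
\item $L\sim D\geq0$ and $L|_D$ is torsion.
\end{enumerate}
\end{lemma}

\begin{proof}
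The case $L\equiv0$ is clear. Otherwise, resolve $T$ and apply
Lemma~\ref{lem:mmp}. This preserves the hypotheses. If we reach a Mori fibre
space, we are done. If not, $K_T+mL$ is nef and orthogonal to $L$, so
$K_T\equiv cL$ by the Hodge index theorem.

In case (i), $mL-K_T$ is nef for $m\gg0$. By \cite[Theorem 1.4]{MNW15}, a nef
divisor $N$ on a surface over $\Fbar$ is semiample if $N-K_T$ is nef.
In case (ii), each connected component of $D$ is a multiple of an indecomposable
curve of canonical type with torsion normal bundle. In positive characteristic,
such a curve has Iitaka dimension one by Ma\c sek's lemma \cite{Mas93}; see also
\cite{Tan14}. Hence $L$ is semiample.
\end{proof}

\begin{lemma}[{\cite[Lemma 4.1]{Tot09}}]\label{lem:totaro}
An effective Cartier divisor $E$ on a normal projective variety over $k$ is
semiample if $\OO_E(E)\simeq\OO_E$.
\end{lemma}

The next result is proved in \cite{OAI26a}. It is formulated in this way in
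\cite[Section 2]{OAI26b}.

\begin{theorem}\label{thm:obstruction}
Assume that $k$ is uncountable and $p>3$. There is no smooth projective threefold
$V$ with a nonzero effective divisor $D$ such that:
\begin{enumerate}
\item $\Supp D$ is connected and snc, and the coefficients of $D$ have greatest
common divisor one;
\item $D$ is nef and numerically trivial on its components, $\nu(D)=1$, and
$n(D)=3$;
\item $\OO_D(D)$ is torsion;
\item for some $b\geq0$, the divisor $p^bK_V$ is linearly equivalent, on a
neighbourhood of $D$, to a divisor supported on $D$.
\end{enumerate}
\end{theorem}

\section{Nef divisors in dimension at most three}\label{sec:base}

In this section and the next, $k=\Fbar$ and $p>3$. Our aim is the following result.

\begin{proposition}\label{prop:base}
Let $Y$ be a projective $\Q$-factorial terminal variety of dimension at most
three, and let $H$ be ample. Let $L\sim D\geq0$ be a nef Cartier divisor with
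$\nu=\nu(L)<\dim Y$. Assume that
\[
 A:=K_Y+mL\text{ is nef for some }m,\qquad
 K_Y\cdot L^\nu\cdot H^{\dim Y-\nu-1}=0.
\]
Then $n(L)<\dim Y$.
\end{proposition}

This is clear if $\nu=0$, and it follows from Lemma~\ref{lem:surface} for
surfaces. So we assume that $\dim Y=n(L)=3$ and derive a contradiction.
Recall that $Y$ has isolated singularities.

\subsection{Numerical dimension one}

\begin{proof}[Proof of Proposition~\ref{prop:base} for $\nu=1$]
We have $A\cdot L\cdot H=L^2\cdot H=0$ and $A^2\cdot H\geq0$. By the Hodge index
theorem, $A$ is numerically proportional to $L$. Since $k=\Fbar$, it follows that
$K_Y\sim_\Q cD$ for some $c\in\Q$, of any sign.

Thus $\omega_Y$ is torsion on $Y^\circ=Y_{\mathrm{reg}}\setminus\Supp D$.
Choose a connected finite \'etale cover of $Y^\circ$ which trivializes
$\omega^{\otimes p^b}$ for some $b$. Normalize $Y$ in this cover, and take a log
resolution which is an isomorphism over $Y^\circ$. We obtain $\rho:V\to Y$, and a
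rational section of $\omega_V^{\otimes p^b}$ whose divisor lies over
$Y\setminus Y^\circ$. The singular points of $Y$ outside $D$ are isolated, so near
$\rho^*D$ this divisor is supported on $\rho^*D$.

Let $D'$ be a connected component of $\rho^*D$, divided by the greatest common
divisor of its coefficients. As $\rho^*L$ is nef of numerical dimension one, it is
numerically trivial on each component of $\rho^*D$. Hence $D'$ is numerically
trivial on its own components, and is nef. By the Hodge index theorem it is
proportional to $\rho^*L$, so $n(D')=3$. Finally, $\OO_{D'}(D')$ is torsion because
$k=\Fbar$. The base change of $(V,D')$ to $k'$ contradicts
Theorem~\ref{thm:obstruction}.
\end{proof}

\subsection{Numerical dimension two}
We follow the Riemann--Roch method of \cite{Kaw92,Xu23}. Since $L$ need not be a
log canonical divisor, abundance for slc surfaces does not apply to it.
Step~2 takes the place of that theorem.

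\begin{proof}[Proof of Proposition~\ref{prop:base} for $\nu=2$]
\noindent\emph{Step 1. The Euler characteristic.}
Let $V\to Y$ be a resolution which is an isomorphism over the smooth locus.
Its exceptional divisors map to points, so
\[
 K_V\cdot L^2=0,\qquad K_V^2\cdot L=A^2\cdot L\geq0.
\]
We claim that $T_V$ is semistable with respect to $(L,L)$. If not, let $\FF$ be
the maximal destabilizing subsheaf. Let $\mu>0$ be its slope, and put
$\mathcal Q=T_V/\FF$. By Lemma~\ref{lem:bend}, it is enough to show that $\FF$ is
a foliation.

If $\FF$ has rank one, it is closed under brackets. The $p$-th power map
$F^*\FF\to\mathcal Q$ vanishes, because $p\mu>\mu_{\max}(\mathcal Q)$.

If $\FF$ has rank two, then $\deg\mathcal Q=-2\mu$ and
$\mu_{\max}(\Omega_V)=2\mu$. In particular the bracket
$\bigwedge^2\FF\to\mathcal Q$ vanishes. Suppose that the $p$-th power map is
nonzero. Its kernel $\mathcal G\subset F^*\FF$ has rank one and degree at least
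$2(p+1)\mu$. The canonical connection gives a linear map
$\mathcal G\to\mathcal Q\otimes\Omega_V$, which is zero for slope reasons.
By Cartier descent, $\mathcal G$ comes from a subsheaf of $\FF$ of slope greater
than $2\mu$. This contradicts the semistability of $\FF$, and proves the claim.

Now $\mu_{\max}(\Omega_V)=0$, so $T_V$ is strongly semistable
\cite[Section 2]{Lan04}. Bogomolov's inequality \cite[Theorem 3.2]{Lan04} gives
$3c_2(V)\cdot L\geq K_V^2\cdot L$. By Riemann--Roch,
\begin{equation}\label{eq:chi}
 \chi(V,jL)=\beta j+\chi(\OO_V),\qquad
 \beta=\tfrac1{12}\bigl(K_V^2+c_2(V)\bigr)\cdot L\geq0.
\end{equation}
This polynomial is the same on every resolution of $Y$, by \cite{CR11}.

\smallskip
\noindent\emph{Step 2. Semiampleness on the divisor.}
Choose a projective birational morphism $W\to Y$, an isomorphism outside $D$, such
that the reduced inverse image $\Delta$ of $D$ is an snc divisor in the smooth
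locus. Then $(W,\Delta)$ is $\Q$-factorial and dlt. As in Lemma~\ref{lem:mmp}, run
an $L$-trivial $(K_W+\Delta)$-MMP.

An $L$-trivial curve is either contained in $\Delta$ or disjoint from it. In the
second case it has nonnegative canonical degree, because $A$ is nef. Hence every
step takes place inside $\Delta$, and the program ends by special termination
\cite{Bir16,HW22}. We may thus assume that $K_W+\Delta+mL$ is nef. The transform
of $D$ still has support $\Delta$.

Every component $S$ of $\Delta$ satisfies $L^2\cdot S=0$, because $L^3=0$.
Therefore $(K_W+\Delta+mL)\cdot L^2=0$. Replacing one factor $L$ by $D$ and using
nefness, we get
\begin{equation}\label{eq:boundary}
 (K_W+\Delta)\cdot L\cdot S=0\qquad\text{for every }S.
\end{equation}
Let $\overline\Delta$ be the normalization of $\Delta$. By adjunction,
\eqref{eq:boundary} and Lemma~\ref{lem:surface}(i), $L$ is semiample on
$\overline\Delta$. Let $g:\overline\Delta\to Z$ be the associated contraction.
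Each component of $Z$ is a point or a smooth curve.

Outside a finite set, $\Delta$ is an snc surface. Let $C$ be the normalization of
the union of those conductor curves in $\overline\Delta$ which have positive
$L$-degree. It carries the gluing involution $\tau$. By adjunction and
\eqref{eq:boundary}, $C$ has degree at most two over each curve in $Z$. Let
$\iota$ be the involution of $C$ which exchanges the sheets where this degree is
two, and is the identity elsewhere. The group
$\Gamma=\langle\tau,\iota\rangle$ is finite, since it consists of automorphisms of
a smooth projective curve which are all defined over one finite field.

Let $z$ be a general point of a curve in $Z$. Define
\[
 O(z)=\{z\}\cup g\bigl(\Gamma\cdot(g|_C)^{-1}(z)\bigr).
\]
The divisor $g^*O(z)$ avoids the preimage of the non-snc locus and the
$L$-trivial conductor curves. Its restriction to $C$ is reduced and
$\Gamma$-invariant. So it descends to an effective Cartier divisor $F_z$ on
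$\Delta$.

The degrees of $F_z$ and of $L$ on the components of $C$ are both
$\Gamma$-invariant. Hence there is a single constant $a_z>0$ such that
$L\equiv a_zF_z$ on every component of $\Delta$ which meets $F_z$. Adding suitable
divisors $a_zF_z$ gives an effective $\Q$-Cartier divisor on $\Delta$ which is
numerically equivalent to $L|_\Delta$. As $k=\Fbar$, it is $\Q$-linearly
equivalent to $L|_\Delta$. Two general choices give disjoint divisors, so
$L|_\Delta$ is semiample.

From now on $V$ is a common resolution of $Y$ and $W$, and $D_V$ is the pullback
of $D$. Since $\Supp D_V$ maps to $\Delta$, the line bundle $L|_{D_V}$ is
semiample.

\smallskip
\noindent\emph{Step 3. A second section.}
By Fujita vanishing, there is a smooth ample surface $T_0\subset V$ such that
$H^2(V,jL+T_0)=0$ for all $j\geq0$. Then
$h^2(V,jL)\leq h^1(T_0,jL+T_0)$. The right side is bounded, because $L|_{T_0}$ is
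big and semiample.

As $\nu=2$, the semiample bundle $L|_{D_V}$ is not numerically trivial. So there
is $c>0$ with $h^0(D_V,jL)\geq cj$ for sufficiently divisible $j$. By
\eqref{eq:chi}, $\chi(D_V,jL)=\beta$ is constant. Thus
\[
 h^1(V,jL)\geq h^1(D_V,jL)-h^2(V,(j-1)L)\geq cj-O(1).
\]
Using \eqref{eq:chi} once more, we find $h^0(V,jL)\geq cj-O(1)$.

\smallskip
\noindent\emph{Step 4. The contradiction.}
Extend scalars to $k'$, and let $y\in Y$ be very general. By Step~3, some member
$G\in|jL|$ contains $y$. Let $T$ be a component of $G$ through $y$. Nefness gives
$L^2\cdot T=A\cdot L\cdot T=0$, so $K_Y\cdot L\cdot T=0$. Also
\[
 T^2\cdot L=-T\cdot(G-aT)\cdot L/a\leq0,
\]
where $a$ is the coefficient of $T$ in $G$.

Let $T'$ be the normalization of the strict transform of $T$ on $V$. By
adjunction and the projection formula, $K_{T'}\cdot L\leq0$. On $D_V|_{T'}$ the
bundle $L$ is semiample and numerically trivial, hence torsion.
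Lemma~\ref{lem:surface}(ii) shows that $L|_{T'}$ is semiample. It is not big, so
an $L$-trivial curve passes through $y$. This contradicts $n(L)=3$.
\end{proof}

\section{The canonical divisor of the nef reduction}\label{sec:descent}

\begin{setting}\label{set:descent}
Let $(X,B)$ be a projective pair of dimension $d$. Let $L\sim_\Q D\geq0$ be a nef
$\Q$-Cartier divisor such that $M=L-(K_X+B)$ is nef. Put $\nu=\nu(L)$ and
$n=n(L)$, and assume $n\leq3$.
\end{setting}

\subsection{Descent of the divisor}
The first lemma is a standard consequence of flattening; compare \cite{Wit21}.

\begin{lemma}\label{lem:descent}
There are a birational morphism $\mu:X'\to X$ from a normal projective variety,
a model $f:X'\to Y$ of the nef reduction, and an effective nef $\Q$-divisor $L_Y$
such that:
\begin{enumerate}
\item $\mu^*L\sim_\Q f^*L_Y$, $\nu(L_Y)=\nu$, and $n(L_Y)=\dim Y=n$;
\item $Y$ is projective, $\Q$-factorial and terminal, and $K_Y+mL_Y$ is nef for
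$m\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Flatten the nef reduction and resolve its base. We obtain an equidimensional
model $f$ with $Y$ smooth. The divisor $\mu^*D$ is effective and numerically
trivial on the generic fibre, so it is vertical. It is also nef. Zariski's lemma
at the codimension one points of $Y$ shows that it is the pullback of an effective
$\Q$-divisor. This gives (i).

Now apply Lemma~\ref{lem:mmp} to $(Y,L_Y)$. No Mori fibre space occurs, since
$n(L_Y)=\dim Y$. Replacing $X'$ by a higher model gives (ii).
\end{proof}

\subsection{The case without rational curves}
Let $G$ be a normal projective variety over a field which is algebraically closed
in the function field of $G$. Let $\pi:\overline G\to G$ be the normalization of
the reduction of its base change to an algebraic closure. By
\cite[Theorem 1.1]{JW21}, which refines \cite{Tan18}, there is an effective Weil
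divisor $C$ such that
\begin{equation}\label{eq:base-change}
 K_{\overline G}+(p-1)C\sim\pi^*K_G,
\end{equation}
and $C\neq0$ if $G$ is not geometrically reduced.

\begin{proposition}\label{prop:nonuniruled}
In Setting~\ref{set:descent}, assume that $X$ is not covered by $L$-trivial
rational curves. Then $n=\nu$.
\end{proposition}

\begin{proof}
Suppose that $\nu<n$. We use the notation of Lemma~\ref{lem:descent}, and fix
ample divisors $H$ on $X$ and $H_Y$ on $Y$.

\smallskip
\noindent\emph{Step 1. Separability.}
This is clear if $n=d$. Otherwise, let $G\subset X$ be the generic fibre of the
nef reduction. It is normal and projective. Since $L|_G\equiv0$, we have
$K_G\cdot H^{d-n-1}\leq0$. If $G$ were not geometrically reduced, then
\eqref{eq:base-change} would give $K_{\overline G}\cdot H^{d-n-1}<0$. By
Lemma~\ref{lem:bend}, $\overline G$ would be uniruled, contrary to the hypothesis.
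So $k(X)/k(Y)$ is separable.

\smallskip
\noindent\emph{Step 2. The conormal sheaf.}
Put $\alpha=L^\nu\cdot H^{d-\nu-1}$. Then
$K_X\cdot\alpha=-(B+M)\cdot\alpha\leq0$. Let $\FF\subseteq T_X$ be the foliation
of derivations which kill $k(Y)$. Lemma~\ref{lem:bend} gives
$K_X\cdot\alpha=0$ and $K_\FF\cdot\alpha\geq0$. Hence the saturated subsheaf
$\NN=(T_X/\FF)^\vee\subseteq\Omega_X^{[1]}$ satisfies
\[
 c_1(\NN)\cdot\alpha=(K_X-K_\FF)\cdot\alpha\leq0.
\]
By Step~1, $\NN$ has rank $n$ and is generically the pullback of $\Omega_Y$.

Let $rK_Y$ be Cartier. Since $Y$ is terminal, a local generator of $\OO_Y(rK_Y)$
is regular on a resolution of $Y$. The rational map from $X$ to that resolution is
defined in codimension one. So the generator pulls back to a nonzero section of
$(\det\NN)^{\otimes r}$ which is regular in codimension one. Thus
$c_1(\NN)-\mu_*f^*K_Y$ is $\Q$-linearly equivalent to an effective divisor, and
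$f^*K_Y\cdot\mu^*\alpha\leq0$.

\smallskip
\noindent\emph{Step 3. Passage to the base.}
The divisor $A=K_Y+mL_Y$ is nef, and $L\cdot\alpha=0$. By Step~2,
\[
 f^*A\cdot(f^*L_Y)^\nu\cdot(\mu^*H)^{d-\nu-1}=0.
\]
All factors are nef, and $c\mu^*H-f^*H_Y$ is big for $c\gg0$. The product
therefore remains zero if we replace $n-\nu-1$ of the factors $\mu^*H$ by
$f^*H_Y$, one at a time. The other $d-n$ factors have positive degree on the
generic fibre. The projection formula gives
\[
 K_Y\cdot L_Y^\nu\cdot H_Y^{n-\nu-1}=A\cdot L_Y^\nu\cdot H_Y^{n-\nu-1}=0.
\]
Proposition~\ref{prop:base}, applied to a multiple of $L_Y$, now contradicts
$n(L_Y)=\dim Y$.
\end{proof}

\subsection{Conic bundles}

\begin{proposition}\label{prop:conic}
In Setting~\ref{set:descent}, assume that $d=3$ and that $(X,B)$ is lc.
Then $n=\nu$.
\end{proposition}

\begin{proof}
\noindent\emph{Step 1. A Mori fibre space.}
The assertion is clear if $n\leq1$. By Proposition~\ref{prop:nonuniruled}, we need
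only exclude the case where $n=2$, $\nu=1$, and the geometric generic fibre of the
nef reduction is a rational curve.

Passing to a crepant model, we may assume that $X$ is $\Q$-factorial and terminal
\cite[Theorem 2.27]{Xu23}. The generic fibre $G$ has $\deg K_G\leq0$. Equality is
impossible by \eqref{eq:base-change}, because $p-1\nmid2$. So $K_X+mL$ is never
pseudo-effective, and Lemma~\ref{lem:mmp} ends with a Mori fibre space.

We keep the notation $X,B,M,L$ for the transforms. We now have $g:X\to Y$ with
$L\sim_\Q g^*L_Y$, and $\dim Y=n(L_Y)=2$. The coefficients of $B$ lie in $[0,1]$,
and $M$ is a limit of movable divisors. Put $q(E,E')=E\cdot E'\cdot L$. Then
$q(L,-)=0$. Moreover, $q$ is nonnegative on pairs of distinct prime divisors,
$q(M,M)\geq0$, and $q(M,E)\geq0$ for every effective $E$.

\smallskip
\noindent\emph{Step 2. Horizontal components of the boundary.}
Let $T$ be a component of $B$ which dominates $Y$. If $q(T,T)\leq0$, then
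\[
 q(K_X+T,T)\leq q(K_X+B+M,T)=0.
\]
By adjunction and Lemma~\ref{lem:surface}(i), $L$ is semiample on the
normalization of $T$. This contradicts $n(L_Y)=2$. Hence $q(T,T)>0$.

\smallskip
\noindent\emph{Step 3. The discriminant.}
Since $\rho(X/Y)=1$, the vertical part of $B$ is the pullback of an effective
$\Q$-divisor $B_Y$. Let $\Theta$ be the sum of $M$ and the horizontal part of $B$.
By Step~2, $q(\Theta,\Theta)\geq0$. Therefore
\[
 q(K_X,K_X)=q(\Theta,\Theta)+2q(\Theta,g^*B_Y)\geq0.
\]
Outside finitely many points of $Y$, the morphism $g$ is a generically smooth
conic bundle. Its discriminant is an effective divisor of class
$-g_*(K_X^2)-4K_Y$; see \cite{Tan24}. It follows that $K_Y\cdot L_Y\leq0$. By
Lemma~\ref{lem:surface}(i), $L_Y$ is semiample. This again contradicts $n(L_Y)=2$.
\end{proof}

\section{Polycyclic groups acting on power series}\label{sec:fields}

From now on $k$ is any algebraically closed field of characteristic $p>0$.

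\begin{proposition}\label{prop:invariant}
Let a polycyclic profinite group $G$ act continuously on $k[[t]]$ by
$k$-algebra automorphisms. Then there is an element $f$ satisfying
\eqref{eq:target}.
\end{proposition}

\subsection{Fields of norms and untilts}
For a valued field $K$ of characteristic $p$, we write $\widetilde K$ for the
completion of its perfection. Let $F$ be a complete perfect valued field of
characteristic $p$, with nontrivial valuation $v$. An \emph{untilt} of $F$ is an
ideal $\xi\subset W(\OO_F)$ generated by a primitive element of degree one, such
that $F^\sharp=(W(\OO_F)/\xi)[1/p]$ is nonzero. Then $F^\sharp$ is a perfectoid
field of characteristic zero with tilt $F$ \cite{Sch12,FF18}.

Let $\xi_0\subset\OO_F$ be the reduction of $\xi$ modulo $p$, and put
$e(\xi)=v(\xi_0)$. The multiplicative map $x\mapsto x^\sharp=[x]\bmod\xi$ induces
\begin{equation}\label{eq:tilt}
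 \OO_F/\xi_0\simeq\OO_{F^\sharp}/p .
\end{equation}
The Witt vector Frobenius $\varphi$ satisfies $e(\varphi\xi)=p\,e(\xi)$.
We use the following three theorems.

\begin{enumerate}[label=\textup{(\alph*)}]
\item (Wintenberger \cite{Win04}, \cite[Section 4]{Win83}.)
Let $K=k((u))$, and let $\Gamma\simeq\Z_p$ be a closed subgroup of $\Aut_k(K)$.
Then $K$ is $\Gamma$-equivariantly isomorphic to the field of norms of a totally
ramified $\Gamma$-extension $E_\infty/E$, where $E$ is a complete discretely
valued field with residue field $k$. If $E$ has characteristic $p$, then
$\widetilde K=\widetilde{E_\infty}$. Otherwise $\widetilde K$ is the tilt of
$\widehat{E_\infty}$.
\item (Kedlaya \cite{Ked18}.)
A $k$-automorphism of $\widetilde{k((u))}$ which preserves the valuation also
preserves $k((u))$.
\item (Fargues--Fontaine \cite[Proposition 10.1.1]{FF18}.)
Let $E$ be as in (a), of characteristic zero, and let $C$ be its completed
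algebraic closure. Every $\Gal(\overline E/E)$-stable untilt of $C^\flat$ is the
image of the untilt $C$ under a power of $\varphi$.
\end{enumerate}

Suppose that a profinite group $H$ acts faithfully, continuously and isometrically
on a complete perfect valued field $F$, of any characteristic. We call the action
\emph{Galois} if the elements algebraic over $F^H$ are dense in $F$. These
elements then form a Galois extension of $F^H$ with group $H$.

We use two further standard facts. By Krasner's lemma, the relation ``is the
completion of an algebraic extension of'' is transitive for complete perfect
fields. By the Ax--Sen--Tate theorem \cite{Ax70}, the invariants in the completion
of a Galois extension of a complete perfect field are the base field.

\subsection{Proof of the proposition}

\begin{proof}[Proof of Proposition~\ref{prop:invariant}]
We may assume that the action is faithful. It extends isometrically to
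$F=\widetilde{k((t))}$. It suffices to find $f\in F$ such that
\begin{equation}\label{eq:perfect-target}
 0<v(f)<\infty,\qquad v(g(f)-f)\geq2v(f)\quad(g\in G).
\end{equation}
Indeed, these conditions are open in $f$ and stable under $f\mapsto f^p$.
We may therefore approximate $f$ by an element of the perfection, and then take a
suitable $p$-power to land in $k[[t]]$.

Let $1=G_0\subset G_1\subset\dots\subset G_r=G$ be a series as in the definition
of a polycyclic group. We show by induction on $i$ that one of the following holds:
\begin{enumerate}
\item[$(\mathrm A_i)$] the action of $G_i$ on $F$ is Galois, and
$F^{G_i}=\widetilde{K_i}$ for a subfield $K_i\simeq k((u))$;
\item[$(\mathrm B_i)$] for some $e>0$, the field $F$ has exactly one $G_i$-stable
untilt $\xi$ with $e(\xi)=e$.
\end{enumerate}
The statement $(\mathrm A_0)$ is trivial. Also $(\mathrm B_i)$ implies
$(\mathrm B_{i+1})$, since $G_{i+1}$ normalizes $G_i$ and preserves $e(\xi)$.
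So we assume $(\mathrm A_i)$.

\smallskip
\noindent\emph{Step 1. Quotients in characteristic $p$.}
The group $\Gamma=G_{i+1}/G_i$ acts faithfully on $F^{G_i}$, because every
isometric automorphism of $F$ over $F^{G_i}$ belongs to $G_i$. By (b), $\Gamma$
preserves $K_i$. If $\Gamma$ is finite, then $(\mathrm A_{i+1})$ holds with
$K_{i+1}=K_i^\Gamma$.

Otherwise $\Gamma\simeq\Z_p$, and (a) gives an extension $E_\infty/E$. Suppose
that $E$ has characteristic $p$. Then $\widetilde{K_i}$ is the completion of a
$\Gamma$-extension of $\widetilde E$. The two facts above show that
$(\mathrm A_{i+1})$ holds with $K_{i+1}=E$.

\smallskip
\noindent\emph{Step 2. A quotient in characteristic zero.}
Suppose that $E$ has characteristic zero. Then $\widehat{E_\infty}$ is a
$\Gamma$-stable untilt of $F^{G_i}$. It generates a $G_{i+1}$-stable untilt $\xi$
of $F$. By the tilting equivalence \cite[Theorem 3.7]{Sch12}, $F^\sharp$ is the
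completion of a $G_i$-extension of $\widehat{E_\infty}$. Hence the action of
$G_{i+1}$ on $F^\sharp$ is Galois, with fixed field $E$.

Embed $F^\sharp$ in $C$ over $E$. Then $\Gal(\overline E/E)$ acts on
$F\subset C^\flat$ through $G_{i+1}$. So any $G_{i+1}$-stable untilt $\xi'$ of $F$
generates a Galois-stable untilt of $C^\flat$. By (c), $\xi'=\varphi^j\xi$ for
some $j\in\Z$. If $e(\xi')=e(\xi)$, then $j=0$. This proves $(\mathrm B_{i+1})$
and completes the induction.

\smallskip
\noindent\emph{Step 3. The element $f$.}
If $(\mathrm A_r)$ holds, a uniformizer of $K_r$ satisfies
\eqref{eq:perfect-target}. If $(\mathrm B_r)$ holds, then $G$ acts on $F^\sharp$,
and $x\mapsto x^\sharp$ is equivariant. Let $f_0$ generate $\xi_0$. Then
$p/f_0^\sharp$ is a unit of $\OO_{F^\sharp}$. By \eqref{eq:tilt}, it is congruent
modulo $p$ to $w^\sharp$ for some unit $w\in\OO_F$. Put $f=wf_0$, so that
$f^\sharp/p\equiv1\pmod p$. Since $G$ fixes $p$, we get
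\[
 (g(f)/f)^\sharp=\frac{g(f^\sharp/p)}{f^\sharp/p}\equiv1\pmod p .
\]
By \eqref{eq:tilt} again, $g(f)/f\equiv1\pmod f$. This is
\eqref{eq:perfect-target}.
\end{proof}

\section{The local semiampleness criterion}\label{sec:local}

We allow tamely ramified formal covers, such as those used in \cite{BWX26}.

\begin{setting}\label{set:formal}
Let $D$ be a nonzero effective Cartier divisor on a normal projective variety $X$.
Let $h:\YY\to\widehat X_D$ be a finite morphism of formal schemes. Assume that $h$
is the quotient by a finite group $\Gamma$, and that all stabilizers of points
have order prime to $p$. Assume that $h^*D=mA$, where $A$ is a $\Gamma$-stable
effective Cartier divisor. Let $\JJ$ be the ideal of $A$, and put
$\NN=\JJ/\JJ^2$. Assume that $\NN$ has finite order $q$.
\end{setting}

\begin{theorem}\label{thm:local}
In Setting~\ref{set:formal}, suppose that:
\begin{enumerate}
\item $H^0(A,\OO_A)=k$, and Frobenius is bijective on $H^1(A,\OO_A)$;
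\item $H^0(A,\NN^j)=H^1(A,\NN^j)=0$ whenever $q\nmid j$;
\item the maximal pro-$p$ quotient $P$ of $\pi_1^{\mathrm{\acute et}}(A)$ is
polycyclic.
\end{enumerate}
Then $D$ is semiample.
\end{theorem}

\begin{proof}
\noindent\emph{Step 1. Cohomology in the pro-$p$ tower.}
Let $\pi_i:A_i\to A$ run through the connected Galois \'etale covers of $p$-power
degree. Each $\pi_{i*}\OO_{A_i}$ is an iterated extension of copies of $\OO_A$,
because a $p$-group acts unipotently in characteristic $p$. So (ii) holds on $A_i$.

Let $\mathcal C$ be the cone of $\OO_A\to F_*\OO_A$. For a connected proper
scheme, (i) is equivalent to $H^j(\mathcal C)=0$ for all $j\leq0$. The analogous
complex on $A_i$ is $\pi_i^*\mathcal C$. By the projection formula, (i) also holds
on $A_i$.

It follows that $H^1(A_i,\OO)=H^1_{\mathrm{\acute et}}(A_i,\mathbb F_p)\otimes k$.
Every class in this group dies further up the tower. Therefore
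\begin{equation}\label{eq:tower}
 \varinjlim_iH^1(A_i,\NN^j)=0,\qquad
 \varinjlim_iH^0(A_i,\NN^j)=\begin{cases}k,&q\mid j,\\0,&q\nmid j.\end{cases}
\end{equation}

\smallskip
\noindent\emph{Step 2. The ring of functions.}
Each $A_i$ lifts uniquely to a finite \'etale cover $\YY_i\to\YY$. Put
\[
 R_l=\varinjlim_iH^0(\YY_i,\OO/\JJ^l).
\]
By \eqref{eq:tower}, the map $R_{l+1}\to R_l$ is surjective. Its kernel is a line
if $q\mid l$, and is zero otherwise. Lift a generator of $\NN^q$ to an element
$t\in\varprojlim R_l$. Its powers generate all the nonzero kernels, so
\[
 \varprojlim R_l=k[[t]],\qquad R_{ql}=k[t]/(t^l).
\]
The maximal pro-$p$ cover is canonical, so every element of $\Gamma$ lifts to the
tower. The lifts form a profinite group $G$, which is an extension of $\Gamma$ by
$P$. This group is polycyclic, and it acts continuously on $k[[t]]$.

\smallskip
\noindent\emph{Step 3. Descent.}
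Take $f$ from Proposition~\ref{prop:invariant}. Let $e$ be $q$ times its $t$-adic
order. Then $f$ defines a $G$-invariant generator of $\JJ^e/\JJ^{2e}$. This
generator is defined on some $\YY_i$ on which a finite quotient $G'$ of $G$ acts,
with $\YY_i/G'=\widehat X_D$.

The stabilizers in $G'$ embed in those of $\Gamma$, so their orders are prime to
$p$. Hence the invariant direct image functor to $\widehat X_D$ is exact on
equivariant coherent sheaves. Over the members of an affine covering of
$\widehat X_D$, we can thus lift our generator to invariant generators $f_a$ of
$\JJ^e$. They are functions on $\widehat X_D$, and on overlaps they satisfy
\[
 f_b/f_a\in1+f_a\OO_{\widehat X_D}.
\]
They define an effective Cartier divisor $E$ on $X$ with $mE=eD$ and
$\OO_E(E)\simeq\OO_E$. Lemma~\ref{lem:totaro} shows that $D$ is semiample.
\end{proof}

\section{Proof of abundance}\label{sec:abundance}

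\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:nonuniruled} and~\ref{prop:conic} give $n(L)=\nu(L)$.
So the divisor $L_Y$ of Lemma~\ref{lem:descent} is nef and big, and
$\kappa(L)=\nu(L)$. If $\nu(L)\leq2$, then $\dim Y\leq2$. In that case $L_Y$ is
semiample because $k=\Fbar$, and hence so is $L$.

It remains to treat case (ii) with $L$ big. Then $mL-(K_X+B)$ is nef and big for
$m\geq2$. The base point free theorem for nef and big line bundles on lc
threefolds over $\Fbar$ \cite[Theorem 1.1]{MNW15} shows that $L$ is semiample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moving}]
The fundamental group of the projective scheme $S$ is topologically finitely
generated. Choose a connected Galois \'etale cover $A\to S$ such that
$\pi_1^{\mathrm{\acute et}}(A)$ is nilpotent and $\NN=\OO_X(-S)|_A$ has order
$q=p^b$. Lift it to $\YY\to\widehat X_S$. We check the hypotheses of
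Theorem~\ref{thm:local}.

The scheme $A$ is reduced, connected and $F$-split, which gives (i). A finitely
generated nilpotent pro-$p$ group is polycyclic, which gives (iii).

For (ii), we use a splitting argument like the one for rational conductors in
\cite{BWX26}. Write $F^b_*\OO_A=\OO_A\oplus\mathcal B$. Frobenius is bijective on
$H^*(A,\OO_A)$, so $H^*(A,\mathcal B)=0$. The splitting makes $\NN^j$ a direct
summand of $F^b_*\NN^{jq}\simeq F^b_*\OO_A$. If $q\nmid j$, then
$\NN^j\not\simeq\OO_A$. By the Krull--Schmidt theorem, $\NN^j$ is then a summand
of $\mathcal B$, and its cohomology vanishes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nu-one}]
We may assume that $d=\dim X\geq2$. Since $D$ is nef with $\nu(D)=1$, it is
numerically trivial on $S$. By adjunction, $K_S\sim_\Q(a+1-b)S|_S$, and
$a+1-b>0$. In particular $\omega_S$ is numerically trivial.

By duality, a Frobenius splitting of $S$ gives a section of $\omega_S^{1-p}$ which
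is nonzero on every component. By numerical triviality it vanishes nowhere. So
$\OO_S(S)$ is torsion, and $S$ is semiample by Theorem~\ref{thm:moving}.

Let $g:X\to C$ be the resulting fibration over a curve. For $H$ ample we have
$D\cdot S\cdot H^{d-2}=0$, so $D$ is vertical. As $D$ is nef, Zariski's lemma
shows that it is the pullback of a nonzero effective $\Q$-divisor on $C$. Hence
$K_X+B$ is semiample.
\end{proof}

\end{document}
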